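\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calX}{\mathcal X}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\hpi}{\widehat{\boldsymbol\pi}}
\newcommand{\tpi}{\widetilde{\boldsymbol\pi}}
\newcommand{\bSigma}{\boldsymbol\Sigma}
\newcommand{\hSigma}{\widehat{\boldsymbol\Sigma}_n}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfW}{\mathbf W}
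\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}

\title{An Elementary Proof of the Kullback--Leibler Oracle Inequalities for Maximum Likelihood in Mixture Density Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dalalyan and Sebbar showed that the maximum likelihood estimator over the convex hull of $K$
densities, bounded from above and below, satisfies sharp Kullback--Leibler oracle inequalities
and adapts to sparsity without a penalty. Their proof rests on a bound for the gradient of the
log-likelihood process that is uniform over the simplex. We give a short proof that needs no
such bound. The likelihood of the estimator is compared with that of a single density, the best
mixture, and the logarithm is replaced by a quadratic function. The sample then enters only
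through the entries of one $K\times K$ matrix of averages, to which Hoeffding's inequality
applies directly. One argument yields the bounds in deviation, for both the empirical and the
population Gram matrix, and the bounds in expectation. All the constants are smaller than the
original ones.
\end{abstract}

\section{Introduction}

Let $\bX_1,\ldots,\bX_n$ be independent observations with a common density $f^*$ on a measure
space $(\calX,\nu)$, and let $f_1,\ldots,f_K$ be known densities such that
\begin{equation}\label{bounded}
0<m\le f_j(\bx)\le M\qquad\text{for all }\bx\in\calX,\ j\in[K].
\end{equation}
Nothing is assumed about $f^*$. We put $V=M/m$, write $f_{\bv}=\sum_j v_jf_j$ for $\bv\in\RR^K$,
and denote by $\BB^K_+$ the probability simplex of $\RR^K$. For a function $h$, let
$Ph=\int hf^*d\nu$ and $P_nh=\frac1n\sum_ih(\bX_i)$. The object of this note is the maximum
likelihood estimator (MLE), that is, any measurable choice of
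\begin{equation}\label{MLE}
\hpi\in\argmax_{\bpi\in\BB^K_+}\ P_n\log f_{\bpi},
\end{equation}
and its loss $\KL(f^*\|f_{\hpi})=P\log(f^*/f_{\hpi})$.

\citet{DS} proved that this loss exceeds that of any mixture with $D$ components by a term of
order $(D\log K)/n$ at most, under a compatibility condition, and that the bound degrades
gradually when the mixture is only approximately sparse. We reprove their result. Our
contributions are as follows.
\begin{enumerate}[(a)]
\item The proof does without empirical process theory. Its only probabilistic ingredient is
Hoeffding's inequality for $K^2$ fixed bounded functions.
\item The three oracle theorems of \citet{DS} all follow from one deterministic inequality.
\item The dependence of the constants on $V$ drops from $V^3$ and $V^6$ to $V^2$ and $V^4$.
\end{enumerate}

\subsection{Related work}

Non-asymptotic Kullback--Leibler bounds for likelihood-based mixture estimators were obtained by
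\citet{LiB99}, \citet{Li99} and \citet{RPM}. More recently, \citet{CLMQZ} found the optimal rates
for well-specified mixtures of arbitrary densities, using other estimators. The statement that
concerns us is the following one. Its notation is explained in Section~\ref{ssec:notation}, and
results of \citet{DS} are numbered as in the arXiv version of January 2017.

\begin{theorem}[Theorem 2.1 in \citep{DS}]\label{th:DS}
Assume \eqref{bounded} and $K\ge4$, and let $\bfA=\hSigma$. For some $c_1\le32V^3$,
$c_2\le288M^2V^6$, $c_3\le128M^2V^6$ and every $\delta\in(0,1/2)$, with probability at least
$1-\delta$,
\begin{align}
\KL(f^*\|f_{\hpi})&\le\inf_{\substack{J\subset[K]\\ \bpi\in\BB^K_+}}
\bigg\{\KL(f^*\|f_{\bpi})+c_1\Big(\frac{\log(K/\delta)}n\Big)^{1/2}\|\bpi_{J^c}\|_1
+\frac{c_2|J|\log(K/\delta)}{n\,\kappa_{\bfA}(J,3)}\bigg\},\label{dev1}\\
\KL(f^*\|f_{\hpi})&\le\inf_{J\subset[K]}\ \inf_{\substack{\bpi\in\BB^K_+\\ \bpi_{J^c}=0}}
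\bigg\{\KL(f^*\|f_{\bpi})+\frac{c_3|J|\log(K/\delta)}{n\,\bar\kappa_{\bfA}(J,1)}\bigg\}.\label{dev2}
\end{align}
\end{theorem}

The original proof, the only one we know of, compares the likelihood at $\hpi$ with the
likelihood at every competitor $\bpi$. Its central step is therefore a bound on
\begin{equation}\label{zeta}
\sup_{\bpi\in\BB^K_+}\ \max_{j\in[K]}\ \big|(P_n-P)(f_j/f_{\bpi})\big|,
\end{equation}
obtained from McDiarmid's inequality, symmetrization, the Ledoux--Talagrand contraction principle
and a maximal inequality. For the population Gram matrix a second concentration bound is added,
and the version in expectation also uses the Efron--Stein inequality. Suprema of empirical
processes likewise underlie the excess risk bounds of \citet{LRS} for empirical risk minimization
over the simplex. For analytic regression models, \citet{Chi} controls such suprema by power
series expansions. We do not bound \eqref{zeta} at all.

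Several ingredients of our argument are known. The inequality $P(f_{\bpi}/g)\le1$ for the best
mixture $g$ is the basic property of the reverse information projection \citep{Li99}. Expanding a
non-quadratic loss at the population minimizer, so as to reduce to least squares, is the
principle of the self-concordant analysis of \citet{Bach} and \citet{OB}. That a quadratic risk on
an $\ell_1$-ball is controlled by the entries of a moment matrix is used by \citet{JN} and
\citet{GR}, and \citet{DS} pass from one Gram matrix to the other in this way. Our last step is
the usual compatibility computation, which \citet{DS} carry out with the help of
\citet[Lemma~2]{BDGP}. What we add is the observation that a crude quadratic bound at the single
point $g$ already implies the sharp inequality for every competitor.

\subsection{Additional notation}\label{ssec:notation}

For $J\subset[K]=\{1,\ldots,K\}$, the vector $\bv_J$ is obtained from $\bv$ by setting the
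coordinates outside $J$ to zero. The compatibility constants \citep{vdGB} of a positive
semidefinite matrix $\bfA$ are
\begin{align*}
\kappa_{\bfA}(J,3)&=\inf\bigg\{\frac{9|J|\,\bv^\top\bfA\bv}{(3\|\bv_J\|_1-\|\bv_{J^c}\|_1)^2}:\
\|\bv_{J^c}\|_1<3\|\bv_J\|_1\bigg\},\\
\bar\kappa_{\bfA}(J,1)&=\inf\bigg\{\frac{|J|\,\bv^\top\bfA\bv}{\|\bv_J\|_1^2}:\
\|\bv_{J^c}\|_1<\|\bv_J\|_1\bigg\}.
\end{align*}
They equal $+\infty$ for $J=\varnothing$. A bound in which one of them vanishes is regarded as
void. Given a centering function $f_0$ with $Pf_0^2<\infty$, the Gram matrices $\bSigma$ and
$\hSigma$ have entries $P[(f_j-f_0)(f_k-f_0)]$ and $P_n[(f_j-f_0)(f_k-f_0)]$. We use only that
\begin{equation}\label{gram}
\bv^\top\bSigma\bv=Pf_{\bv}^2\quad\text{and}\quad\bv^\top\hSigma\bv=P_nf_{\bv}^2
\qquad\text{whenever }\textstyle\sum_jv_j=0.
\end{equation}

The continuous function $\bpi\mapsto P\log f_{\bpi}$ attains its maximum over $\BB^K_+$. We fix a
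maximizer $\bpi^*$, which is not random, and set
\[
g=f_{\bpi^*},\qquad \calE(\bpi)=P\log(g/f_{\bpi})\ge0 .
\]
Thus $g$ is the best mixture, and $\KL(f^*\|f_{\bpi})=\KL(f^*\|g)+\calE(\bpi)$.

\subsection{Agenda}

Section~\ref{sec:main} states the oracle inequalities, Section~\ref{sec:discussion} records some
by-products of the argument, and Section~\ref{sec:conclusion} concludes. All proofs are in
Section~\ref{sec:proofs}. The one external result that they use is stated in Appendix~A.

\section{Oracle inequalities in deviation and in expectation}\label{sec:main}

Our first statement covers both Gram matrices at once.

\begin{theorem}\label{th:main}
Assume \eqref{bounded} and let $\delta\in(0,1/2)$. On an event of probability at least
$1-\delta$, inequalities \eqref{dev1} and \eqref{dev2} hold for both $\bfA=\hSigma$ and
$\bfA=\bSigma$, with
\[
c_1=16V^2,\qquad c_2=216M^2V^4,\qquad c_3=96M^2V^4 .
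\]
\end{theorem}

Since $V\ge1$, the case $\bfA=\hSigma$ contains Theorem~\ref{th:DS}. The case $\bfA=\bSigma$
contains Theorem~2.2 of \citet{DS}, where the probability is $1-2\delta$ and the constants are
$32V^3+4$, $4.5M^2(8V^3+1)^2$ and $2M^2(8V^3+1)^2$. The same proof gives bounds on the expected
loss.

\begin{theorem}[Bound in expectation]\label{th:exp}
Under \eqref{bounded},
\begin{align*}
\Ex[\KL(f^*\|f_{\hpi})]&\le\inf_{\substack{J\subset[K]\\ \bpi\in\BB^K_+}}
\bigg\{\KL(f^*\|f_{\bpi})+24V^2\Big(\frac{\log K}n\Big)^{1/2}\|\bpi_{J^c}\|_1
+\frac{486M^2V^4|J|\log K}{n\,\kappa_{\bSigma}(J,3)}\bigg\},\\
\Ex[\KL(f^*\|f_{\hpi})]&\le\inf_{J\subset[K]}\ \inf_{\substack{\bpi\in\BB^K_+\\ \bpi_{J^c}=0}}
\bigg\{\KL(f^*\|f_{\bpi})+\frac{216M^2V^4|J|\log K}{n\,\bar\kappa_{\bSigma}(J,1)}\bigg\}.
\end{align*}
\end{theorem}

The corresponding constants in Theorem~2.3 of \citet{DS} are $20V^3+8$, $M^2(22V^3+3)^2$ and
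$M^2(15V^3+2)^2$. They are larger for every $V\ge1$, as one checks using $3V^2\le2V^3+1$. The
rates of convex, model-selection and $D$-sparse aggregation follow as in that paper, by taking
$J=\varnothing$, $|J|=1$ and $|J|\le D$, respectively.

\section{Discussion of the proof and some extensions}\label{sec:discussion}

\subsection{Why a crude approximation gives a sharp inequality}

Replacing the logarithm by a quadratic function costs a factor $V$. In a direct comparison of
$\hpi$ with a competitor $\bpi$, one would expect this factor to multiply the approximation error
and spoil the leading constant. We compare $\hpi$ with $\bpi^*$ instead. As $\calE(\bpi^*)=0$,
the factor multiplies only the noise. The competitor is brought in afterwards by the triangle
inequality, and its excess loss $\calE(\bpi)$ pays for its distance from $\bpi^*$. There is even
room to spare: in \eqref{final1} and \eqref{final2} below, $\calE(\bpi)$ carries the coefficient
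$2/3$, whereas the theorems only require the coefficient $1$.

The definition of $\hpi$ is used once, through $P_n\log f_{\hpi}\ge P_n\log g$. Both theorems
therefore apply to any estimator in $\BB^K_+$ whose likelihood is at least that of the best
mixture.

\subsection{Estimation of the weights}

For the weight vector the factor $V$ just mentioned is not lost, and the bound is linear in $V$.

\begin{proposition}\label{prop:weights}
Assume \eqref{bounded} and let $J^*$ be the support of $\bpi^*$. On the event of
Theorem~\ref{th:main},
\[
\|\hpi-\bpi^*\|_1\le\frac{8M^2V|J^*|}{\bar\kappa_{\bSigma}(J^*,1)}
\Big(\frac{\log(K/\delta)}n\Big)^{1/2}.
\]
\end{proposition}

Proposition~1 of \citet{DS} gives this inequality with $64V^3+8$ in place of $8V$.

\section{Conclusion}\label{sec:conclusion}

The sharp oracle inequalities for the MLE of a mixture follow from first-order optimality of the
best mixture, the triangle inequality and the concentration of $K^2$ averages. This note deals
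only with the upper bounds under condition \eqref{bounded}. We have not revisited the minimax
lower bound of \citet{DS}, nor their extension to components that may vanish.

\section{Proofs of the results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:main}}

\paragraph{Step 1: a quadratic substitute for the loss.}
For $\bpi\in\BB^K_+$ and $\bv\in\RR^K$, define the function $Q_{\bpi}$ on $\calX$ and the
nonnegative quadratic form $N$ by
\[
Q_{\bpi}=\frac{g-f_{\bpi}}{g}+\frac{(g-f_{\bpi})^2}{2Mg},\qquad
N(\bv)=P\Big[\frac{f_{\bv}^2}{2Mg}\Big].
\]
For $a,b\in[m,M]$, bounding the factor $1/s$ in the integral below gives
\[
\frac{(a-b)^2}{2Ma}\ \le\ \int_b^a\frac{a-s}{as}\,ds\ =\ \log\frac ab-\frac{a-b}a\ \le\
V\,\frac{(a-b)^2}{2Ma}.
\]
Take $a=g$ and $b=f_{\bpi}$. The left inequality says that $Q_{\bpi}\le\log(g/f_{\bpi})$
pointwise. Moreover, the linear part of $Q_{\bpi}$ has a nonnegative mean: $P[(g-f_{\bpi})/g]$ is
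the derivative at $t=0$ of $t\mapsto\calE(\bpi^*+t(\bpi-\bpi^*))$, which is minimal over $[0,1]$
at $t=0$. Integrating both inequalities, we therefore get
\begin{equation}\label{sandwich}
N(\bpi-\bpi^*)\le PQ_{\bpi}\le\calE(\bpi)\le V\,PQ_{\bpi}\qquad\text{for all }\bpi\in\BB^K_+ .
\end{equation}

\paragraph{Step 2: one matrix carries all the noise.}
Let $\bfW$ be the $K\times K$ matrix of functions
\[
W_{jk}=\frac{f_j}{g}\Big(1+\frac{g-f_k}{2M}\Big),\qquad\text{and let}\qquad
\xi=\max_{j,k}\big|(P-P_n)W_{jk}\big|.
\]
These functions are not random, and $0\le W_{jk}\le\frac{2M-m}{2g}+\frac12\le V$. By Hoeffding's
inequality and the union bound,
\begin{equation}\label{tail}
\Pb(\xi>Vt)\le2K^2e^{-2nt^2},\qquad t>0 .
\end{equation}
Everything that follows is deterministic. We have
\[
Q_{\bpi}=(\bpi^*-\bpi)^\top\bfW\bpi,\qquad\qquad
\frac{f_{\bv}^2}{2Mg}=-\bv^\top\bfW\bv\quad\text{if }\textstyle\sum_jv_j=0,
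\]
and $|(P-P_n)(\bu^\top\bfW\bv)|\le\xi\|\bu\|_1\|\bv\|_1$ for all $\bu,\bv\in\RR^K$. The first
identity and $P_nQ_{\hpi}\le P_n\log(g/f_{\hpi})\le0$ yield
\begin{equation}\label{basic}
PQ_{\hpi}\le(P-P_n)Q_{\hpi}\le\xi\|\hpi-\bpi^*\|_1 .
\end{equation}
Next, let $\bv$ be a difference of two points of $\BB^K_+$, so that $\sum_jv_j=0$ and
$\|\bv\|_1\le2$. By \eqref{gram}, the bound $g\le M$ and, for $\hSigma$, the second identity,
\begin{equation}\label{transfer}
\frac{\bv^\top\bfA\bv}{2M^2}\le N(\bv)+2\xi\|\bv\|_1\qquad\text{for }\bfA\in\{\bSigma,\hSigma\}.
\end{equation}

\paragraph{Step 3: from the best mixture to an arbitrary one.}
Fix $\bpi\in\BB^K_+$. Let $\tpi$ be whichever of $\hpi$ and $\bpi^*$ is farther from $\bpi$ in
$\ell_1$-norm, and put $\bv=\tpi-\bpi$. Then $\|\hpi-\bpi^*\|_1\le2\|\bv\|_1$, so \eqref{sandwich}
and \eqref{basic} give
\begin{equation}\label{first}
\calE(\hpi)\le2V\xi\|\bv\|_1 .
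\end{equation}
For either value of $\tpi$ we have $\calE(\tpi)\le\calE(\hpi)$. Hence, by \eqref{sandwich} and
\eqref{first},
\[
N(\bv)\le2N(\bpi-\bpi^*)+2N(\tpi-\bpi^*)\le2\calE(\bpi)+4V\xi\|\bv\|_1 .
\]
Together with \eqref{transfer} and $V\ge1$, this shows that
$0\le2\calE(\bpi)+6V\xi\|\bv\|_1-\bv^\top\bfA\bv/(2M^2)$. Adding one third of this inequality to
\eqref{first}, we obtain
\begin{equation}\label{master}
\calE(\hpi)\le\frac23\,\calE(\bpi)+4V\xi\|\bv\|_1-\frac{\bv^\top\bfA\bv}{6M^2}.
\end{equation}

\paragraph{Step 4: compatibility.}
In \eqref{master}, bound $\|\bv\|_1$ by Lemma~\ref{lem:cone} below and use
$\alpha z-z^2/(6M^2)\le\frac32M^2\alpha^2$ with $z=(\bv^\top\bfA\bv)^{1/2}$. For every
$J\subset[K]$, this gives
\begin{align}
\calE(\hpi)&\le\frac23\,\calE(\bpi)+16V\xi\|\bpi_{J^c}\|_1
+\frac{216M^2V^2\xi^2|J|}{\kappa_{\bfA}(J,3)},\label{final1}\\
\calE(\hpi)&\le\frac23\,\calE(\bpi)+\frac{96M^2V^2\xi^2|J|}{\bar\kappa_{\bfA}(J,1)}
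\qquad\text{if }\bpi_{J^c}=0.\label{final2}
\end{align}
These bounds hold for every sample and all $\bpi$, $J$ and $\bfA\in\{\bSigma,\hSigma\}$. By
\eqref{tail}, the event $\xi\le V(\log(K/\delta)/n)^{1/2}$ has probability at least
$1-2\delta^2\ge1-\delta$. On this event, replacing $\frac23\calE(\bpi)$ by $\calE(\bpi)$ and
adding $\KL(f^*\|g)$ to both sides gives \eqref{dev1} and \eqref{dev2}.\qed

\subsection{Proof of Theorem~\ref{th:exp}}

The case $K=1$ is trivial, so let $K\ge2$. By \eqref{tail}, the variable
$2n\xi^2/V^2-\log(2K^2)$ exceeds $s>0$ with probability at most $e^{-s}$, and so its mean is at
most $1$. Consequently,
\[
(\Ex\xi)^2\le\Ex\xi^2\le V^2\,\frac{1+\log(2K^2)}{2n}\le\frac{9V^2\log K}{4n}.
\]
It remains to take expectations in \eqref{final1} and \eqref{final2} with $\bfA=\bSigma$.\qed

\subsection{Proof of Proposition~\ref{prop:weights}}

Let $\bu=\hpi-\bpi^*$. From \eqref{gram}, \eqref{sandwich} and \eqref{basic} we get
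$\bu^\top\bSigma\bu\le2M^2N(\bu)\le2M^2\xi\|\bu\|_1$. The second part of Lemma~\ref{lem:cone}
then gives $\|\bu\|_1^2\le8M^2\xi\|\bu\|_1|J^*|/\bar\kappa_{\bSigma}(J^*,1)$, and the claim follows
from the bound on $\xi$.\qed

\subsection{An auxiliary result}

\begin{lemma}\label{lem:cone}
Let $\bpi,\tpi\in\BB^K_+$, $\bv=\tpi-\bpi$ and $J\subset[K]$. For any positive semidefinite
$\bfA$,
\[
\|\bv\|_1\le4\|\bpi_{J^c}\|_1+3\Big(\frac{|J|\,\bv^\top\bfA\bv}{\kappa_{\bfA}(J,3)}\Big)^{1/2},
\qquad\text{and}\qquad
\|\bv\|_1\le2\Big(\frac{|J|\,\bv^\top\bfA\bv}{\bar\kappa_{\bfA}(J,1)}\Big)^{1/2}
\ \text{ if }\bpi_{J^c}=0 .
\]
\end{lemma}

\begin{proof}
Since $|v_j|\le v_j+2\pi_j$ and $\sum_{j\notin J}v_j=-\sum_{j\in J}v_j$, we have
$\|\bv_{J^c}\|_1\le\|\bv_J\|_1+2\|\bpi_{J^c}\|_1$. Equivalently,
\[
\|\bv\|_1\le4\|\bpi_{J^c}\|_1+\big(3\|\bv_J\|_1-\|\bv_{J^c}\|_1\big).
\]
The term in parentheses is either nonpositive or bounded through the definition of
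$\kappa_{\bfA}(J,3)$, which proves the first claim. If $\bpi_{J^c}=0$, then
$\|\bv_{J^c}\|_1\le\|\bv_J\|_1$ and $\|\bv\|_1\le2\|\bv_J\|_1$. For $\bv\ne0$, apply the
definition of $\bar\kappa_{\bfA}(J,1)$ to $\bv_J+s\bv_{J^c}$ and let $s\uparrow1$.
\end{proof}

\section*{Appendix A: Hoeffding's inequality}

The following is Theorem~2 of \citet{Hoeffding}, applied to both tails. If $h$ is a fixed
measurable function with values in $[0,V]$, then for every $t>0$,
\[
\Pb\big(|P_nh-Ph|>Vt\big)\le2e^{-2nt^2}.
\]

\end{document}
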